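\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\FF}{\textnormal{\textsc{First-Fit}}}
\newcommand{\ff}{\textnormal{\textsc{FF}}}
\newcommand{\OPT}{\textnormal{\textsc{Opt}}}
\newcommand{\ALG}{\textnormal{\textsc{Alg}}}
\newcommand{\Tree}{\textnormal{\textsc{Tree}}}
\newcommand{\mck}{\textnormal{\textsc{Edge-$k$-Coloring}}}
\newcommand{\mctree}{\textnormal{\textsc{Edge-$k$-Coloring(Tree)}}}
\newcommand{\C}{\mathcal{C}}

\title{A Short Proof that First-Fit Is Optimal for\\
Online Edge Coloring of Trees with a Fixed Number of Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of coloring as many edges of a tree as possible with
$k\geq 2$ colors, when the edges arrive online. Favrholdt and Mikkelsen proved
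that \FF{} has competitive ratio $\frac{k-1}{k}$, and that no deterministic or
fair algorithm does better.

We give a short, self-contained proof of their theorem. In place of their
charging scheme and its case analysis, we add up $k-1$ elementary bounds on the
optimum and compare the sum, term by term, with a formula for the number of
edges in a colored tree.
\end{abstract}

\section{Introduction}

Edge coloring usually asks for the smallest number of colors that suffices for
all edges of a graph, where adjacent edges must get different colors. In the
\emph{maximization} version, the number $k$ of colors is fixed, and it is the
number of colored edges that is optimized. The online form of this problem,
\mck{}, was introduced by Favrholdt and Nielsen~\cite{FN}. Edges are revealed
one at a time, in an order chosen by an adversary, and each must be colored or
rejected for good before the next one is seen. We write \mctree{} for the case
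where the revealed edges form a tree in the end.

\paragraph{Quality measure.}
We use competitive analysis~\cite{KMRS,ST}. For a sequence $\sigma$ of edges,
let $\ALG(\sigma)$ be the (expected) number of edges that the algorithm \ALG{}
colors, and let $\OPT(\sigma)$ be the largest number that can be colored
offline. If $\ALG(\sigma)\geq C\cdot\OPT(\sigma)-b$ for some constant $b$ and
all $\sigma$, then \ALG{} is \emph{$C$-competitive}, and \emph{strictly} so if
one can take $b=0$. The supremum of these $C$ is the \emph{competitive ratio}.
For \mctree{}, it is written $C_{\ALG}^{\Tree}(k)$.

\paragraph{Notation and terminology.}
The colors are $1,\ldots,k$, and $\C_{i,j}=\{i,\ldots,j\}$. For a vertex $v$,
let $\C_v$ be the set of colors on the edges at $v$ \emph{after the whole input
has been processed}. Thus $v$ is incident to exactly $|\C_v|$ colored edges.
The other $k-|\C_v|$ colors are \emph{available} at $v$. In a rooted tree, an
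edge written $(x,y)$ joins the parent $x$ to the child $y$.

\paragraph{Algorithms.}
A \emph{fair} algorithm colors every edge that it can legally color. \FF{}
(\ff) is the fair algorithm that always picks the smallest legal color. Our
analysis uses only two immediate consequences of this rule:
\begin{itemize}
\item[(P1)] If an edge $(x,y)$ has color $c$, then
  $\C_{1,c}\subseteq\C_x\cup\C_y$.
\item[(P2)] If an edge $(x,y)$ is rejected, then $\C_{1,k}=\C_x\cup\C_y$.
\end{itemize}

\paragraph{Previous results.}
On general graphs, fair algorithms are $(2\sqrt3-3)$-competitive and no
algorithm has a ratio above $\frac47$; on $k$-edge-colorable graphs, the ratio
of \FF{} is $\frac{k}{2k-1}$~\cite{FN}. Ehmsen et al.~\cite{EFKM} studied the
problem under the relative worst order ratio.

Favrholdt and Mikkelsen~\cite{FM} found optimal algorithms for paths and
optimal deterministic algorithms for trees. Their main theorem on trees
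\cite[Theorems~3 and~4]{FM} is that \FF{} is strictly
$\frac{k-1}{k}$-competitive, and that this is best possible for algorithms that
are deterministic or fair. The hard part is the guarantee for \FF{}. Their
proof of it, the only one we know of, fixes an optimal solution and classifies
the edges by whether they are colored by \FF{}, by \OPT{}, or by both. Value is
then moved between edges and vertices according to four rules. The outcome is
estimated using four auxiliary facts and a calculation in three cases,
according to the class of a parent edge.

\paragraph{Our contribution.}
We prove the same theorem, for all $k\geq2$ and with the strict ratio, by a
direct count. The optimum enters only through the inequality of
Lemma~\ref{lem:cover}, which we apply to $k-1$ vertex sets read off from the
coloring produced by \FF{}. The sum of these inequalities is then compared with
the identity~\eqref{eq:count} for the number of edges in a colored component.
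No edge is classified by what \OPT{} does with it, and there are no transfer
rules and no cases for the parent edge. The count also yields the exact
additive term (Corollary~\ref{cor:additive}).

Two observations are taken from~\cite{FM}, where they underlie Facts~2 and~4 in
the proof of Theorem~4. First, a rejected edge forces colors to appear at its
lower endpoint. Second, if the color of an edge exceeds all colors available at
one endpoint, then all these colors appear at the other endpoint. The adversary
in Theorem~\ref{thm:upper} is also from~\cite{FM}, and is included to make the
proof complete. The bound on \OPT{} in Lemma~\ref{lem:cover} is the easy
direction of the min-max formula for simple $b$-matchings in bipartite
graphs~\cite[Chapter~21]{Sch}, and averaging over dual solutions is familiar
from online matching~\cite{DJK}. What is new is the choice of the sets and the
count in Lemma~\ref{lem:component}. We use no outside result without proof.

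\section{A Covering Technique for Proving Positive Results}
\label{sec:cover}

Suppose that \FF{} has processed an ordering $\sigma$ of the edges of a graph
$G=(V,E)$. Given a set $S\subseteq V$, call an edge \emph{$S$-bad} if it is
colored and has both endpoints in $S$, or if it is rejected and has no endpoint
in $S$.

\begin{lemma}
\label{lem:cover}
For every $S\subseteq V$,
\[
\OPT(\sigma)-\ff(\sigma)\;\leq\;
\sum_{v\in S}\bigl(k-|\C_v|\bigr)+\bigl|\{e\in E: e\text{ is $S$-bad}\}\bigr|.
\]
\end{lemma}

\begin{proof}
Of the edges with an endpoint in $S$, \OPT{} colors at most $k|S|$, while \FF{}
colors $\sum_{v\in S}|\C_v|$ minus the number of colored $S$-bad edges. Of the
remaining edges, \OPT{} colors at most all, while \FF{} colors all but the
rejected $S$-bad edges.
\end{proof}

We apply the lemma to the sets
\[
S_j=\{v\in V:\C_{j,k}\subseteq\C_v\},\qquad j=1,\ldots,k-1.
\]
For a vertex $v$, let $t(v)$ be the number of indices $j$ with $v\in S_j$. For
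an edge $e$, let $t(e)$ be the number of indices $j$ for which $e$ is
$S_j$-bad. Adding the $k-1$ inequalities gives
\begin{equation}
\label{eq:cover}
(k-1)\bigl(\OPT(\sigma)-\ff(\sigma)\bigr)\;\leq\;
\sum_{v\in V}t(v)\bigl(k-|\C_v|\bigr)+\sum_{e\in E}t(e).
\end{equation}
Hence, \FF{} is strictly $\frac{k-1}{k}$-competitive provided that the
right-hand side is always at most $\ff(\sigma)$.

Among any $t\geq1$ distinct indices from $\{1,\ldots,k-1\}$, one is at most
$k-t$. Consequently,
\begin{equation}
\label{eq:top}
\text{a vertex in $t\geq1$ of the sets $S_j$ has all the $t+1$ colors
$k-t,\ldots,k$.}
\end{equation}

\section{Coloring of Trees}

We begin with the negative result, and then match it by means
of~\eqref{eq:cover}.

\begin{theorem}[Favrholdt and Mikkelsen~\cite{FM}]
\label{thm:upper}
Let $k\geq2$. Every algorithm \ALG{} that is deterministic or fair satisfies
\[
C_{\ALG}^{\Tree}(k)\leq\frac{k-1}{k}.
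\]
\end{theorem}

\begin{proof}
The input $\sigma$ consists of $N$ stars, given one after another. Star $i$ has
$k+1$ edges, joining its center $v_i$ to new vertices. The next center
$v_{i+1}$ is the leaf of the first colored edge of star $i$, or any leaf of
star $i$ if none of its edges was colored. A fair algorithm always colors the
first edge of a star, since this edge is adjacent to at most one earlier edge.
So even for a randomized fair algorithm, $\sigma$ can be fixed in advance.

At most $k$ edges are colored in any star. If $k$ edges are colored in star
$i>1$, then $(v_{i-1},v_i)$ was rejected, so no edge of star $i-1$ is colored,
and the two stars together have $k\leq2(k-1)$ colored edges. Such pairs of
stars are disjoint, and any unpaired star other than the first has at most
$k-1$ colored edges. Thus $\ALG(\sigma)\leq N(k-1)+1$.

Deleting the edges $(v_i,v_{i+1})$ and one edge of the last star leaves $N$
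vertex-disjoint stars with $k$ edges each, so $\OPT(\sigma)\geq Nk$. Therefore
$\ALG(\sigma)\leq\frac{k-1}{k}\OPT(\sigma)+1$, where $\OPT(\sigma)$ grows
without bound as $N$ does.
\end{proof}

Now let $\sigma$ be any ordering of the edges of a tree $T=(V,E)$, processed by
\FF{}. Deleting the rejected edges splits $T$ into subtrees, which we call
\emph{components}. Let $\mu(K)$ be the largest color used in the component $K$,
with $\mu(K)=0$ if $K$ is a single vertex. The next lemma says that a component
pays for its own terms in~\eqref{eq:cover} and has $\mu(K)$ edges to spare.

\begin{lemma}
\label{lem:component}
Every component $K$ satisfies
\[
|E(K)|\;\geq\;\mu(K)+\sum_{v\in V(K)}t(v)\bigl(k-|\C_v|\bigr)
+\sum_{e\in E(K)}t(e).
\]
\end{lemma}

\begin{proof}
If $K$ is a single vertex, both sides are $0$. Otherwise, choose an edge
$e_0=(r,s)$ of $K$ with color $\mu(K)$, and root $K$ at $r$. In $K$, the root
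has $|\C_r|$ child edges, and every other vertex $y$ has $|\C_y|-1$. Splitting
$|\C_y|$ as $|\C_y\setminus\C_x|+|\C_x\cap\C_y|$, where $x$ is the parent of
$y$, and using $|\C_r|+|\C_s\setminus\C_r|=|\C_r\cup\C_s|$, we get
\begin{equation}
\label{eq:count}
|E(K)|\;=\;|\C_r\cup\C_s|
\;+\sum_{(x,y)\in E(K)\setminus\{e_0\}}|\C_y\setminus\C_x|
\;+\sum_{(x,y)\in E(K)}\bigl(|\C_x\cap\C_y|-1\bigr).
\end{equation}
Each of these three terms is at least the corresponding term in the lemma.

\emph{First term.} By (P1), $|\C_r\cup\C_s|\geq\mu(K)$.

\emph{Second term.} Let $x$ be a vertex of $K$ with $t(x)\geq1$.
By~\eqref{eq:top}, it has $t(x)+1$ edges whose colors exceed every color
available at $x$. At least $t(x)$ of them are child edges of $x$ other than
$e_0$, since we only have to discard $e_0$ if $x=r$, and the parent edge of $x$
if $x\neq r$. For each such edge $(x,y)$, (P1) shows that $\C_y$ contains all
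colors available at $x$, so $|\C_y\setminus\C_x|=k-|\C_x|$. Thus the child
edges of $x$ contribute at least $t(x)(k-|\C_x|)$.

\emph{Third term.} The endpoints of a colored edge $e=(x,y)$ share at least
$t(e)+1$ colors. For $t(e)=0$, they share the color of $e$. For $t(e)\geq1$,
both lie in at least $t(e)$ of the sets $S_j$, and~\eqref{eq:top} applies.
\end{proof}

The spare edges pay for the rejected edges.

\begin{theorem}[Favrholdt and Mikkelsen~\cite{FM}]
\label{thm:main}
Let $k\geq2$. For \mctree{}, \FF{} is strictly $\frac{k-1}{k}$-competitive. It
is optimal among deterministic algorithms and among fair algorithms, and
\[
C_{\ff}^{\Tree}(k)=\frac{k-1}{k}.
\]
\end{theorem}

\begin{proof}
Root $T$ at any vertex, and let $K_0$ be the component containing the root. For
a rejected edge $e=(x,y)$, let $K_e$ be the component containing the child $y$.
Then $y$ is the topmost vertex of $K_e$, so the components $K_e$ are distinct
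from each other and from $K_0$.

If $e$ is $S_j$-bad, then $x\notin S_j$, so some color $c\geq j$ is available
at $x$. By (P2), $c$ is used at $y$, and hence $j\leq\mu(K_e)$. This shows that
$t(e)\leq\mu(K_e)$.

In~\eqref{eq:cover}, we use this bound for the rejected edges, and
Lemma~\ref{lem:component} for the vertices and the colored edges:
\begin{equation}
\label{eq:final}
\begin{split}
(k-1)\bigl(\OPT(\sigma)-\ff(\sigma)\bigr)
&\leq\sum_{K}\bigl(|E(K)|-\mu(K)\bigr)+\sum_{e\text{ rejected}}\mu(K_e)\\
&\leq\ff(\sigma)-\mu(K_0).
\end{split}
\end{equation}
In particular, $\ff(\sigma)\geq\frac{k-1}{k}\OPT(\sigma)$. The remaining claims
follow from Theorem~\ref{thm:upper}.
\end{proof}

The guarantee extends to forests by summing over their trees. Moreover, the
term $\mu(K_0)$ that was left over in~\eqref{eq:final} makes the two bounds
meet exactly.

\begin{corollary}
\label{cor:additive}
Let $k\geq2$. If \FF{} rejects at least one edge of a tree, then
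\[
\ff(\sigma)\geq\frac{k-1}{k}\,\OPT(\sigma)+1,
\]
and equality holds for arbitrarily large trees.
\end{corollary}

\begin{proof}
By (P2), some edge has color $k$. Rooting $T$ at an endpoint of this edge gives
$\mu(K_0)=k$ in~\eqref{eq:final}, which is the stated inequality. On the inputs
in the proof of Theorem~\ref{thm:upper}, \FF{} rejects an edge and the reverse
inequality holds.
\end{proof}

\section{Open Problems}

Lemma~\ref{lem:cover} and inequality~\eqref{eq:cover} hold in every graph. The
absence of cycles is used only to root the components in
Lemma~\ref{lem:component} and to give each rejected edge a component of its
own. It would be interesting to see whether a similar choice of the sets $S_j$
gives tight bounds for graphs of bounded degeneracy, a class proposed
in~\cite{FM}.

Our proof does not address another question from~\cite{FM}: can a randomized
algorithm that is not fair beat $\frac{k-1}{k}$ on trees? It is shown there
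that no algorithm can exceed $\frac{k}{k+1}$.

\end{document}
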